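\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\od}{od}
\def\defstyle{\bf }
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Alternating alphabets and the chromatic quasisymmetric function of oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is conjectured that the chromatic quasisymmetric function distinguishes oriented trees, and it suffices to prove this for trees with no vertex of degree two. We show that such a tree is determined among all oriented trees whenever one of its vertices is adjacent to more leaves than any other. There is no condition on the orientation. In particular, every oriented tree with at least four vertices and no vertex of degree two becomes determined when a single leaf is attached at a suitable vertex. The proof uses the antipode of ${\rm QSym}$ to evaluate the function on alphabets whose letters are alternately positive and negative. The full conjecture remains open.
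\end{abstract}

\maketitle

\section{Introduction}

The chromatic symmetric function of a graph was introduced by Stanley \cite{S}, who asked whether it distinguishes trees. A quasisymmetric refinement was defined by Shareshian and Wachs \cite{SW} and extended to directed graphs by Ellzey \cite{El}. For an oriented tree $T$, it is
\begin{equation}
X_T(x;t)=\sum_{\kappa} t^{\asc(\kappa)}\prod_{v\in T}x_{\kappa(v)},
\end{equation}
where $\kappa$ runs over the proper colorings of $T$ by positive integers and $\asc(\kappa)$ counts the arcs $u\to v$ with $\kappa(u)<\kappa(v)$. Alexandersson and Sulzgruber \cite{AS} asked whether $X_T$ distinguishes oriented trees. Aval, Djenabou and McNamara \cite[Conjecture 1.2]{ADM} conjectured that it does, and verified a stronger statement for trees with at most 11 vertices.

By a theorem of Hasebe and Tsujie \cite{HT}, the trees whose arcs all point away from a root are distinguished from one another (see \cite[Proposition 8.2]{AS}). Narayanan and Sawant \cite{NS} treated oriented paths and a class of oriented caterpillars, using the quasisymmetric $B$-polynomial, which specializes to $X_T$. In the undirected case, Loehr and Warrington \cite{LW} showed that a rooted version of Stanley's function distinguishes rooted trees. Zeng \cite{Z} reconstructed the proper trees in which every non-leaf vertex of the core carries a number of leaves that occurs nowhere else in the core. The results on rooted trees rest on unique factorization, and the difficulty with a general oriented tree is that nothing in $X_T$ points to a root.

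In this article, we extract from $X_T$ an invariant rooted at the vertices that carry the most leaves. A tree is {\defstyle series-reduced} if it has no vertex of degree two. A vertex is {\defstyle heavy} if no vertex is adjacent to more leaves than it is. We say that $T$ is {\defstyle determined} if every oriented tree $T'$ with $X_{T'}=X_T$ is isomorphic to $T$. Our main result, Theorem~\ref{main}, is that \emph{every series-reduced oriented tree with exactly one heavy vertex is determined}. Nothing is assumed about the directions of the arcs, the sizes of the branches, or repetitions among the other leaf counts.

This falls short of the full conjecture. The conjecture is equivalent to its restriction to series-reduced trees (Proposition~\ref{reduction}), so what remains open is the case of several heavy vertices. In that case we only show that $X_T$ distinguishes from one another the trees whose heavy vertices form a single orbit under automorphisms.

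The antipode of the Hopf algebra ${\rm QSym}$ allows us to evaluate $X_T$ on alphabets with negative letters. We let the signs alternate and let all the letters tend to $1$. In this limit every leaf contributes a small factor, unless it or its neighbor receives an additional color inserted into the alphabet. The leading term is then a sum, over the heavy vertices, of products indexed by branches (Proposition~\ref{leading}). We prove that the factors are irreducible by bounding their singular loci, and that each of them determines its branch.

\section{Signed alphabets}

We recall the few facts about ${\rm QSym}$ that we need, and refer to \cite{E,MR} for details. Scalars are taken in $\Q[t]$.

The ring ${\rm QSym}$ of quasisymmetric functions is a Hopf algebra. Its coproduct $\Delta$ evaluates a function on two ordered alphabets placed one after the other, and we denote its antipode by $S$. We define $X_F$ for an oriented forest $F$ as we did for trees. Sorting the colorings by the set $U$ of vertices colored from the first alphabet gives the known formula (compare \cite{GP})
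\begin{equation}\label{coproduct}
\Delta X_F=\sum_{U\subseteq V(F)}t^{a(U)}\,X_{F[U]}\otimes X_{F-U},
\end{equation}
where $a(U)$ is the number of arcs from $U$ to its complement.

Let $\chi_x^+$ be the evaluation $f\mapsto f(x,0,0,\dots)$, and let $\chi_x^-=\chi_x^+\circ S$. We write $|F|$ and $e(F)$ for the numbers of vertices and arcs of $F$. Clearly $\chi_x^+(X_F)$ is $x^{|F|}$ if $F$ has no arcs, and is $0$ otherwise. The next formula is a case of chromatic reciprocity \cite{S,SW}.

\begin{proposition}\label{negative}
For an oriented forest $F$, we have $\chi^-_x(X_F)=(-x)^{|F|}(1+t)^{e(F)}$.
\end{proposition}

\begin{proof}
If $F$ is not empty, then $(\chi_x^+\otimes\chi_x^-)\Delta X_F=0$ by the definition of the antipode. By \eqref{coproduct} and induction on $|F|$, it is enough to show that
\[
\sum_{U\text{ independent}}(-1)^{|U|}\,t^{a(U)}(1+t)^{e(F-U)}=0.
\]
Give each reorientation of $F$ the weight $t^k$, where $k$ is the number of arcs that keep their direction. Then $t^{a(U)}(1+t)^{e(F-U)}$ is the total weight of the reorientations in which all the vertices of $U$ are sources. Every reorientation has at least one source, so its contributions to the alternating sum cancel.
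\end{proof}

\begin{definition}
A {\defstyle signed alphabet} is a sequence of variables $x_1,\dots,x_r$ together with signs $\sigma_1,\dots,\sigma_r\in\{1,-1\}$. Its {\defstyle arc weights} are
\[
w(i,j)=\begin{cases} t&\text{if } i<j,\\ 1&\text{if } i>j,\\ 0&\text{if } i=j \text{ and }\sigma_i=1,\\ 1+t&\text{if } i=j\text{ and }\sigma_i=-1.\end{cases}
\]
\end{definition}

Such alphabets are familiar from the superization of quasisymmetric functions \cite{HHL}. Iterating \eqref{coproduct} and applying $\chi_{x_i}^{\pm}$ to the $i$th tensor factor, according to the sign $\sigma_i$, we obtain the following.

\begin{corollary}\label{signed}
For every signed alphabet, the polynomial
\begin{equation}\label{statesum}
\sum_{\kappa:V(T)\to\{1,\dots,r\}}\ \prod_{v}\sigma_{\kappa(v)}x_{\kappa(v)}\prod_{u\to v}w\bigl(\kappa(u),\kappa(v)\bigr)
\end{equation}
depends only on $X_T$.
\end{corollary}

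\section{Alternating alphabets}

From now on $r$ is odd and $\sigma_j=(-1)^{j-1}$. We call $1,\dots,r$ the {\defstyle colors} and $0,1,\dots,r$ the {\defstyle gaps}. The color $j$ lies between the gaps $j-1$ and $j$. We denote the even one of these two gaps by $\ev(j)$ and the odd one by $\od(j)$.

\subsection{Transfer operators}
For a function $\varphi$ on the colors and a gap $p$, let
\[
L_p\varphi=\sum_{i\le p}\sigma_i\varphi(i)\qquad\text{and}\qquad E\varphi=L_r\varphi .
\]
Observe that
\begin{equation}\label{difference}
\varphi(j)=L_{\od(j)}\varphi-L_{\ev(j)}\varphi .
\end{equation}
We also set
\begin{equation}\label{defM}
M_p^+=E+(t-1)L_p\qquad\text{and}\qquad M_p^-=tE-(t-1)L_p .
\end{equation}
The sums over the color of the tail and of the head of an arc are performed respectively by the operators
\[
K^+\varphi(j)=\sum_i\sigma_i\,w(i,j)\,\varphi(i)\qquad\text{and}\qquad K^-\varphi(j)=\sum_i\sigma_i\,w(j,i)\,\varphi(i).
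\]
Considering odd and even $j$ separately, we find
\begin{equation}\label{KM}
K^+\varphi(j)=M^+_{\ev(j)}\varphi-\varphi(j)\qquad\text{and}\qquad K^-\varphi(j)=M^-_{\ev(j)}\varphi-t\,\varphi(j).
\end{equation}
The constant function $1$ satisfies $E1=1$, and $L_p1=0$ when $p$ is even. Hence, for even $p$,
\begin{equation}\label{constants}
M_p^+1=1,\qquad M_p^-1=t,\qquad\text{and}\qquad K^+1=K^-1=0 .
\end{equation}

\subsection{Polynomials attached to rooted trees}
A {\defstyle branch} at a vertex $v$ of an oriented tree is a component of the forest obtained by deleting $v$, rooted at the neighbor of $v$ that it contains. Its {\defstyle sign} is $+$ if the arc joining it to $v$ points towards $v$, and $-$ otherwise.

A rooted oriented tree $B$ is {\defstyle reduced} if none of its vertices has exactly one child. Its arcs may point in either direction. We let $\ell(B)$ be the number of its vertices with no child, so that a reduced $B$ has $\ell(B)=1$ only if it is a single vertex. All the branches of a series-reduced tree are reduced.

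\begin{definition}\label{defG}
Let $y=(y_1,\dots,y_r)$ be variables and let $B$ be reduced. If $B$ is a single vertex, set $G_B(j)=y_j$. Otherwise set
\[
G_B(j)=\prod_{i=1}^k\bigl(K^{\ep_i}G_{B_i}\bigr)(j),
\]
where $B_1,\dots,B_k$ are the branches at the root of $B$ and $\ep_1,\dots,\ep_k$ are their signs.
\end{definition}

Thus $G_B(j)$ is a form of degree $\ell(B)$ in $y$, with coefficients in $\Q[t]$.

\begin{example}
Let $B$ be a root with two children, one of each sign. If $r=3$, then
\begin{align*}
K^+y&=\bigl(y_3-y_2,\ \ ty_1-(1+t)y_2+y_3,\ \ t(y_1-y_2)\bigr),\\
K^-y&=\bigl(t(y_3-y_2),\ \ y_1-(1+t)y_2+ty_3,\ \ y_1-y_2\bigr),
\end{align*}
and $G_B$ is the coordinatewise product of these two vectors.
\end{example}

\subsection{The leading term}
We write $\lambda(v)$ for the number of leaves adjacent to $v$, and $\beta(v)$ for the number of those leaves that are sinks.

\begin{proposition}\label{leading}
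Let $T$ be a series-reduced oriented tree with at least four vertices. Let $N$ be its number of leaves and let $\mu=\max_v\lambda(v)$. For every odd $r$ and every even gap $p$, the polynomial
\begin{equation}\label{Omega}
\Omega_{r,p}(T)=\sum_{v\text{ heavy}}t^{\beta(v)}\prod_{B}M_p^{\ep(B)}G_B
\end{equation}
depends only on $X_T$ and $N-\mu$. The product is over the branches $B$ at $v$ with more than one vertex, and $\ep(B)$ is the sign of $B$.
\end{proposition}

\begin{proof}
Insert a positive letter $z$ into the gap $p$ of the alternating alphabet $x_1,\dots,x_r$, and take the coefficient of $z^1$ in \eqref{statesum}. Exactly one vertex $v$ then has the new color. An arc into $v$ from a vertex of color $i$ has weight $t$ if $i\le p$ and weight $1$ if $i>p$. For an arc out of $v$ the two weights are exchanged. The coefficient is therefore
\begin{equation}\label{marked}
\sum_{v\in T}\ \prod_{B\text{ branch at }v}M_p^{\ep(B)}\Phi_B,\qquad\text{where}\qquad \Phi_B(j)=x_j\prod_{i=1}^k\bigl(K^{\ep_i}\Phi_{B_i}\bigr)(j)
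\end{equation}
in the notation of Definition~\ref{defG}, the last product being empty for a single vertex.

Now put $x_j=1+\eta y_j$. If $B$ is a single vertex, \eqref{constants} gives
\[
K^\pm\Phi_B=\eta K^\pm G_B,\qquad M_p^+\Phi_B=1+O(\eta),\qquad M_p^-\Phi_B=t+O(\eta).
\]
It follows by induction that $\Phi_B=\eta^{\ell(B)}G_B+O(\eta^{\ell(B)+1})$ when $|B|>1$. So if $v$ is not a leaf, its term in \eqref{marked} is
\[
\eta^{N-\lambda(v)}\Bigl(t^{\beta(v)}\prod_{|B|>1}M_p^{\ep(B)}G_B+O(\eta)\Bigr).
\]
If $v$ is a leaf, its term is $O(\eta^{N-1})$. We have $\mu\ge2$, because the second vertex of a longest path has degree at least three and at most one neighbor that is not a leaf. Hence \eqref{Omega} is the coefficient of $\eta^{N-\mu}$ in \eqref{marked}, and the proposition follows from Corollary~\ref{signed}.
\end{proof}

\subsection{Cancellation and reversal}
We need to compare different alphabets. Suppose that $y_i=y_{i+1}$, and let $\hat y$ be obtained by deleting these two entries. Each color $j\ne i,i+1$ becomes a color of $\hat y$ with the same sign. Each gap $p\ne i$ becomes a gap of $\hat y$ with the same parity, the gaps $i-1$ and $i+1$ being merged.

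\begin{proposition}\label{cancel}
Let $\varphi$ be $G_B$ or $K^\pm G_B$, and suppose that $y_i=y_{i+1}$. Then $\varphi(i)=\varphi(i+1)$. Moreover $\varphi(j)$ for $j\ne i,i+1$, and $L_p\varphi$ and $M_p^\pm\varphi$ for $p\ne i$, are equal to the corresponding quantities for $\hat y$.
\end{proposition}

\begin{proof}
Consider any function $\varphi$ with $\varphi(i)=\varphi(i+1)$, and let $\hat\varphi$ be its restriction to the other colors. Since $\sigma_i=-\sigma_{i+1}$, the sums $E$ and $L_p$ with $p\neq i$ take the same values on $\varphi$ as the corresponding sums do on $\hat\varphi$. The gaps $\ev(i)$ and $\ev(i+1)$ are either equal or merged, and $\ev(j)\ne i$ for every other color $j$. By \eqref{KM}, the function $K^\pm\varphi$ takes equal values at $i$ and $i+1$, and its restriction is $K^\pm\hat\varphi$. Restriction also commutes with products, so the result follows by induction on $B$.
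\end{proof}

Let $y^{\rm rev}=(y_r,\dots,y_1)$. The reversal $j\mapsto r+1-j$ preserves the signs, since $r$ is odd. We also have $w(i,j)=t\cdot w(r+1-i,r+1-j)|_{t\to1/t}$, and the same holds for the weights $t$ and $1$ that define $M_p^\pm$. Applying this once to each arc of $B$ and once to $M_p^\ep$, we get
\begin{equation}\label{reversal}
\bigl(M^\ep_pG_B\bigr)(y;t)=t^{|B|}\,\bigl(M^\ep_{r-p}G_B\bigr)(y^{\rm rev};1/t).
\end{equation}
Note that $p$ and $r-p$ have opposite parities.

\subsection{A one-sided specialization}
Consider the alphabet
\begin{equation}\label{folded}
y=(y_1,\dots,y_k,y_k,\dots,y_1,0).
\end{equation}
By Proposition~\ref{cancel}, applied $k$ times, $EG_B$ has the same value here as on the one-letter alphabet $(0)$. That value is $0$, since $EG_B$ is a form of positive degree. We may thus drop $E$ from \eqref{defM} and \eqref{KM}.

Accordingly, we define operators on infinite sequences by
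\[
\Lambda\varphi(j)=(t-1)L_{\ev(j)}\varphi,\qquad J^+=\Lambda-1,\qquad J^-=-\Lambda-t,
\]
and we define $g_B$ by the recursion of Definition~\ref{defG} with $J^\pm$ in place of $K^\pm$. Then $g_B(j)$ is a form in $y_1,\dots,y_j$. On the alphabet \eqref{folded} we have
\begin{equation}\label{specialize}
G_B(j)=g_B(j)\qquad\text{and}\qquad M_p^\pm G_B=\pm(t-1)L_pg_B\qquad\text{for } j,p\le k .
\end{equation}
The statements of Proposition~\ref{cancel} about $\varphi(j)$ and $L_p\varphi$ also hold for $g_B$ and $J^\pm g_B$, with the same proof.

For even $p$, the sum $\sum_{i\le p}\sigma_iL_{\ev(i)}\varphi$ telescopes to $-L_p\varphi$. Hence $\Lambda^2=(1-t)\Lambda$, which gives
\begin{equation}\label{quadratic}
J^+J^-=J^-J^+=t\qquad\text{and}\qquad (J^+)^2=1-(1+t)\Lambda .
\end{equation}

\section{Recovering a branch}

We now show that the factor $M_p^\ep G_B$ of \eqref{Omega} determines $B$ and $\ep$. As in \cite{HT,LW}, we recover the branches at a root by unique factorization. In this section forms have coefficients in $\Q(t)$, and all rooted trees are reduced.

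\subsection{Irreducibility}
By a {\defstyle product} we mean a form $ab$, where $a$ and $b$ are forms of positive degree, possibly zero. If $\ell(B)\ge2$, then $g_B(j)$ is a product, because the root of $B$ has at least two children. The least number of products needed to write a form is the notion of strength of \cite{AH}, and bounding it through the singular locus is a standard device.

\begin{proposition}\label{strength}
Let $\ell=\ell(B)\ge2$, let $s\geq 1$ and let $r\ge p\ge \ell+2s$. Then neither $L_pg_B$ nor $M_p^\pm G_B$ is a sum of $s$ products.
\end{proposition}

\begin{proof}
Let $f$ be one of these forms. It has coefficients in $\Q[t]$, and we regard it as a form in $m$ variables, where $m=p$ in the first case and $m=r$ in the second. Suppose that $f=a_1b_1+\dots+a_sb_s$. The partial derivatives of $f$ vanish wherever all the $a_i$ and $b_i$ do. Over the algebraic closure of $\Q(t)$, they therefore define a projective variety of dimension at least $m-1-2s\ge0$. In a projective family the dimension of the fiber cannot drop under specialization. Hence the partial derivatives of $f|_{t=1}$ vanish on a cone in $\mathbb C^m$ of dimension at least $m-2s\ge\ell$. We show that this is impossible.

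At $t=1$ we have $J^\pm=-1$, so $L_pg_B=\pm\sum_{i\le p}\sigma_iy_i^\ell$. The partial derivatives of this form vanish only at the origin.

At $t=1$ we also have $M_p^\pm=E$ and $K^\pm\varphi=E\varphi-\varphi$. Put $q_k=\sum_i\sigma_iy_i^k$. Every branch $C$ at the root of $B$ has $\ell(C)<\ell$. By induction, $G_B(j)=h(y_j)$, where $h$ is a polynomial of degree $\ell$ that does not depend on $j$, has leading coefficient $\pm1$, and has its other coefficients in $\Q[q_1,\dots,q_{\ell-1}]$. Thus
\[
EG_B\in\pm q_\ell+\Q[q_1,\dots,q_{\ell-1}].
\]
By the chain rule, $\partial(EG_B)/\partial y_j=\sigma_jH(y_j)$, where $H$ does not depend on $j$ and has degree $\ell-1$ and leading coefficient $\pm\ell$. At a common zero of these derivatives the coordinates $y_j$ take at most $\ell-1$ distinct values. Such points form a set of dimension at most $\ell-1$.
\end{proof}

\begin{corollary}\label{irreducible}
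If $\ell(B)\ge2$ and $p$ is large enough, then $M_p^\pm G_B$ is nonzero and irreducible. For any $B$, the form $J^\pm g_B(j)$ is nonzero and irreducible when $j$ is large enough.
\end{corollary}

\begin{proof}
The first statement is the case $s=1$ of Proposition~\ref{strength}. If $\ell(B)=1$, then $J^\pm g_B(j)$ is a linear form equal to $-y_j$ at $t=1$. Suppose that $\ell(B)\ge2$ and that $J^\pm g_B(j)$ is a product. Since $g_B(j)$ is also a product, $L_{\ev(j)}g_B$ is a sum of two products, which is false for large $j$.
\end{proof}

\subsection{Rooted trees}

\begin{proposition}\label{rooted}
If $g_B=c\,g_{B'}$ for a nonzero $c\in\Q(t)$, then $B$ and $B'$ are isomorphic as rooted oriented trees.
\end{proposition}

\begin{proof}
The forms $g_B(j)$ and $g_{B'}(j)$ are nonzero for large $j$ by Corollary~\ref{irreducible}, so $\ell(B)=\ell(B')$. We use induction on this number, the case $\ell(B)=1$ being trivial.

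For each large odd $j$, unique factorization in $\Q(t)[y_1,\dots,y_j]$ gives a bijection between the branches at the two roots under which the corresponding factors of $g_B(j)$ and $g_{B'}(j)$ are proportional. Some bijection occurs for infinitely many $j$. Let it match the branch $C$ of sign $\ep$ with the branch $C'$ of sign $\ep'$. We claim that
\begin{equation}\label{matched}
J^\ep g_C=d\,J^{\ep'}g_{C'}
\end{equation}
at all colors, for a single nonzero $d\in\Q(t)$. Indeed, suppose that such a relation holds at an odd color $j\ge3$. By cancellation, setting $y_1=y_2$ gives the same relation at $j-2$, and setting $y_j=y_{j-1}$ gives it at $j-1$. So it holds at all colors up to $j$. The constants obtained from different large $j$ agree, since both sides are nonzero at large colors. This proves the claim, and shows that $\ell(C)=\ell(C')$.

Suppose that $\ep\ne\ep'$. Exchanging $B$ and $B'$ if necessary, we may assume that $\ep=+$. Applying $J^+$ to \eqref{matched} and using \eqref{quadratic}, we get
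\[
(1+t)\,\Lambda g_C=g_C-d\,t\,g_{C'}.
\]
If $\ell(C)\ge2$, this writes $L_{\ev(j)}g_C$ as a sum of two products for every $j$, contrary to Proposition~\ref{strength}. If $\ell(C)=1$, it says at $j=2$ that $y_1-y_2$ is a multiple of $y_2$. Hence $\ep=\ep'$.

The operator $J^\ep$ is invertible by \eqref{quadratic}, so $g_C=d\,g_{C'}$, and $C\cong C'$ by induction. The bijection thus preserves both the signs and the isomorphism classes of the branches.
\end{proof}

\subsection{Branches and their signs}
Proposition~\ref{leading} involves only even gaps, while \eqref{difference} requires gaps of both parities. The reversal symmetry supplies the odd ones.

\begin{proposition}\label{branch}
Let $B$ and $B'$ have more than one vertex. Suppose that there is a nonzero $c\in\Q(t)$ such that
\begin{equation}\label{evengaps}
M_p^\ep G_B=c\,M_p^{\ep'}G_{B'}
\end{equation}
for every odd $r$ and every even gap $p$. Then $B\cong B'$ and $\ep=\ep'$.
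\end{proposition}

\begin{proof}
By \eqref{reversal}, the relation \eqref{evengaps} also holds at every odd gap, with $c(t)$ replaced by $t^{|B|-|B'|}c(1/t)$. We now specialize to the alphabets \eqref{folded}. By \eqref{specialize}, there are nonzero $a,b\in\Q(t)$ such that
\[
L_pg_B=a\,L_pg_{B'}\quad\text{for even }p,\qquad\text{and}\qquad L_pg_B=b\,L_pg_{B'}\quad\text{for odd }p .
\]
Using \eqref{difference} for both trees, we obtain
\[
g_B(j)=b\,g_{B'}(j)+(b-a)\,L_{\ev(j)}g_{B'}.
\]
Since $g_B(j)$ and $g_{B'}(j)$ are products, Proposition~\ref{strength} forces $a=b$. Hence $B\cong B'$ by Proposition~\ref{rooted}, and so $G_B=G_{B'}$.

It remains to exclude $\ep\neq\ep'$, where we may assume that $\ep=+$. In that case \eqref{evengaps} reads
\[
(1-ct)\,EG_B+(1+c)(t-1)\,L_pG_B=0 .
\]
The form $EG_B$ is nonzero for large $r$, as we saw at $t=1$ in the proof of Proposition~\ref{strength}. Taking $p=0$ gives $c=1/t$. Then $L_pG_B=0$ for every $r$ and every even $p$, so $L_pg_B=0$ for every even $p$. This contradicts Proposition~\ref{strength}.
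\end{proof}

\section{Reconstruction of oriented trees}

\subsection{Trees with one heavy vertex}
At $t=1$ the function $X_T$ is the chromatic symmetric function of the underlying tree. We need two known properties of that function.

\begin{theorem}\label{known}
The chromatic symmetric function of a tree determines:
\begin{enumerate}
\item its degree sequence \cite{MMW};
\item the multiset of the orders of the components that remain when all edges joining two non-leaf vertices are deleted \cite{GOT}.
\end{enumerate}
\end{theorem}

The multiset in (2) is the lexicographically smallest partition that occurs in the expansion of the function in the star basis. For a tree with at least three vertices, it consists of the numbers $1+\lambda(v)$, where $v$ runs over the non-leaf vertices.

\begin{theorem}\label{main}
Let $T$ be a series-reduced oriented tree, and let $T'$ be an oriented tree with $X_{T'}=X_T$.
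\begin{enumerate}
\item If $T$ has exactly one heavy vertex, then $T'\cong T$.
\item If in each of $T$ and $T'$ the automorphism group is transitive on the heavy vertices, then $T'\cong T$.
\end{enumerate}
\end{theorem}

\begin{proof}
There is only one oriented tree with one vertex and only one with two, and no tree with three vertices is series-reduced. We may thus assume that $|T|\ge4$. By Theorem~\ref{known}, the tree $T'$ is series-reduced, and it has the same $N$, the same $\mu$ and the same number of heavy vertices as $T$. Hence (1) is a special case of (2).

To prove (2), choose heavy vertices $v\in T$ and $v'\in T'$. All the terms of \eqref{Omega} are equal within each tree, so Proposition~\ref{leading} gives
\begin{equation}\label{products}
t^{\beta(v)}\prod_BM_p^{\ep(B)}G_B=t^{\beta(v')}\prod_{B'}M_p^{\ep(B')}G_{B'}
\end{equation}
for every odd $r$ and every even gap $p$. Here $B$ and $B'$ run over the branches with more than one vertex at $v$ and at $v'$ respectively.

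Take $(r,p)=(4k+1,2k)$. For large $k$ all the factors $M_p^\ep G$ in \eqref{products} are irreducible by Corollary~\ref{irreducible}. There is then a bijection $B\mapsto B'$ under which they are proportional over $\Q(t)$, and some bijection occurs for infinitely many $k$. By Proposition~\ref{cancel}, we can delete pairs of letters on either side of the gap. A proportionality at $(4k+1,2k)$ therefore implies the same proportionality at every $(r,p)$ with $r$ odd, $p$ even, $p\le2k$ and $r-p\le2k+1$. The factors are nonzero for large $k$, so the constant does not depend on $k$.

Each matched pair thus satisfies the hypothesis of Proposition~\ref{branch}, and $B\cong B'$ with $\ep(B)=\ep(B')$. The two products in \eqref{products} are then equal and nonzero for large $k$, so $\beta(v)=\beta(v')$. Since also $\lambda(v)=\mu=\lambda(v')$, the vertices $v$ and $v'$ carry the same numbers of leaves of each sign. Hence $T\cong T'$.
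\end{proof}

\begin{corollary}\label{oneleaf}
Let $T$ be any series-reduced oriented tree with $n\ge4$ vertices. The tree obtained by attaching one leaf, in either direction, to a heavy vertex of $T$ is determined. Consequently, there are at least as many determined series-reduced oriented trees with $n+1$ vertices as there are series-reduced oriented trees with $n$ vertices.
\end{corollary}

\begin{proof}
The new tree is series-reduced and has exactly one heavy vertex. If we always attach a sink, then $T$ is recovered up to isomorphism by deleting a sink leaf at that vertex.
\end{proof}

\subsection{The remaining case}
We end by showing that the absence of vertices of degree two is no restriction as far as the conjecture is concerned. The argument is the oriented analogue of the reduction of Orellana and Tomba \cite{OT}.

\begin{proposition}\label{reduction}
If $X_T$ distinguishes series-reduced oriented trees, then it distinguishes all oriented trees.
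\end{proposition}

\begin{proof}
For $|T|\ge2$, let $\tilde T$ be obtained by attaching two sink leaves to each vertex of $T$. It is series-reduced, and deleting its leaves gives back $T$. In any finite number of variables, summing over the colors of the new leaves shows that $X_{\tilde T}$ is obtained from $X_T$ by the substitution
\[
x_i\longmapsto x_i\Bigl(\sum_{j<i}x_j+t\sum_{j>i}x_j\Bigr)^2 .
\]
Hence $X_T=X_{T'}$ implies $X_{\tilde T}=X_{\tilde T'}$.
\end{proof}

All the non-leaf vertices of $\tilde T$ are heavy, so Theorem~\ref{main} does not apply to it. Proposition~\ref{leading} still holds for such trees, but $\Omega_{r,p}$ is then a sum of distinct products, and we do not know how to recover its terms.

\end{document}
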